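\documentclass[a4paper]{article}
\usepackage{amsthm,amsmath,amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{question}[theorem]{Question}
\def\F{\mathcal{F}}

\title{Irrational Tur\'an densities without flag algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Every family of graphs has rational Tur\'an density. Baber and Talbot showed that this fails for finite families of $3$-graphs, contrary to a conjecture of Chung and Graham: they found three $3$-graphs on at most seven vertices whose joint Tur\'an density is $(189+15\sqrt5)/961$. Their proof is a computer-generated flag algebra certificate. We give an elementary proof of about a page, which also shows that one of the three $3$-graphs is not needed. The same method handles their family of density $1/3$.

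We also obtain by hand the other five densities in their theorem, with the same extremal constructions but with different forbidden families. For the second irrational value, $(13\sqrt{13}-35)/27$, we forbid a single $3$-graph.
\end{abstract}

\section{Introduction}
A \emph{$3$-graph} is a set of triples, called \emph{edges}, from a finite vertex set. For a family $\F$ of $3$-graphs let $\mathrm{ex}(n,\F)$ be the largest number of edges in a $3$-graph on $n$ vertices that is \emph{$\F$-free}, meaning that it contains no copy of a member of $\F$. The \emph{Tur\'an density} of $\F$ is
\[
\pi(\F)=\lim_{n\to\infty}\mathrm{ex}(n,\F)\Big/\binom n3 .
\]
For ordinary graphs the corresponding limit is rational, by the Erd\H os--Stone--Simonovits theorem.

\begin{conjecture}[Chung and Graham \cite{CG}]\label{cg}
Every finite family of $r$-uniform hypergraphs has rational Tur\'an density.
\end{conjecture}

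This was refuted by Baber and Talbot \cite{BT} and, independently, by Pikhurko \cite{P}. To state the result of \cite{BT} we need two definitions. A \emph{blow-up} of $G$ replaces the vertices by disjoint classes and each edge by all transversals of its three classes. We write $G(t)$ when each class has size $t$. A \emph{weighting} $x$ of $G$ gives the vertices non-negative weights with sum $1$, and the \emph{Lagrangian} of $G$ is
\[
\lambda(G)=\max_x\lambda(G,x),\qquad\text{where}\quad \lambda(G,x)=6\sum_{abc\in G}x_ax_bx_c .
\]
This is the largest limiting density of blow-ups of $G$.

Let $K_n$ be the complete $3$-graph on $[n]=\{1,\dots,n\}$, and let $C_n$ consist of the cyclically consecutive triples. The \emph{star} $F_{1,k}$ has a centre and $k$ leaves, and its edges are all triples containing the centre. We name six further $3$-graphs:
\begin{align*}
A&=\{123,124,135,146,156\}, & P&=\{123,124,134,156,256\},\\
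B&=\{123,124,156,346,257\}, & Q&=\{123,124,345,156,257\},\\
C&=\{123,124,156,347,567\},
\end{align*}
and $R=\{123,124,134,125,126,357,367,457,467,567\}$.

\begin{theorem}[Baber and Talbot \cite{BT}]\label{main}
For each $G_i$ below there is a finite family $\F$ such that all blow-ups of $G_i$ are $\F$-free and $\pi(\F)=\lambda(G_i)$. For $G_1$ one can take $\F=\{A,B,C\}$, and for $G_4$ one can take $\F=\{P,Q,R\}$.
\[
\begin{array}{c|l|l}
i&G_i&\lambda(G_i)\\ \hline
1&\{123,124,125,345\}&(189+15\sqrt5)/961\\
2&C_5&6/25\\
3&F_{1,3}&8/27\\
4&F_{1,4}&1/3\\
5&K_6\setminus C_6&7/18\\
6&K_5\setminus\{125,345\}&32/81\\
7&K_5\setminus\{345\}&(13\sqrt{13}-35)/27
\end{array}
\]
In particular Conjecture \ref{cg} is false.
\end{theorem}

We prove Theorem \ref{main} without a computer. In one respect this falls short of \cite{BT}, where a particular list of small forbidden $3$-graphs is also given for each of $i=2,3,5,6,7$. We do not reprove the upper bounds for those five lists.

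If one is free to choose large forbidden $3$-graphs, short routes to an irrational density are known. Pikhurko \cite{P} used a removal lemma to show that every Lagrangian is the Tur\'an density of a finite family, but symmetrisation is enough: see Hou, Li, Wang and Zhang \cite[Section 4]{HLWZ} and Li and Liu \cite[Section 2]{LL}. We follow this route in Section \ref{rest}. It works by forbidding a $3$-graph that bounds the order of the configurations to be examined.

The families $\{A,B,C\}$ and $\{P,Q,R\}$ give no such bound, since they allow every Steiner triple system. For them we know of no earlier proofs besides the certificates of \cite{BT}, the first of which involves integers of more than $150$ digits. Our main contribution is the treatment of these families in Section \ref{small}. We find a set of vertices that no edge meets in exactly two points, and then add up three links to show that this set is the whole $3$-graph.

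The only result that we use without proof is the blow-up theorem.

\begin{theorem}[Brown and Simonovits \cite{BS}]\label{bs}
If $\F$ is a finite family of $3$-graphs and $t\ge1$, then $\pi(\{F(t):F\in\F\})=\pi(\F)$.
\end{theorem}

We apply it through a standard reduction, due in essence to Frankl and R\"odl \cite{FR} and Sidorenko \cite{S}. For distinct vertices $a,b$ of $G$ put $N(ab)=\{v:abv\in G\}$. We say that $G$ is \emph{covering} if it has an edge and every $N(ab)$ is non-empty. The \emph{link} of $v$ is the graph $\{ab:abv\in G\}$. Given a weighting $x$, write
\[
x(S)=\sum_{v\in S}x_v,\qquad \ell(v)=2\sum_{ab:\,abv\in G}x_ax_b .
\]
A weighting is \emph{optimal} if it attains $\lambda(G)$. Call $G$ \emph{reduced} if it is covering and has an optimal weighting with no zero entry. A reduced $3$-graph will always carry such a weighting $x$.

\begin{lemma}\label{opt}
If $x$ is optimal and $x_v>0$ then $\ell(v)=\lambda(G)$. Every $3$-graph with an edge has a reduced subgraph with the same Lagrangian.
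\end{lemma}
\begin{proof}
The derivative of $\lambda(G,x)$ in $x_v$ is $3\ell(v)$, so $\ell$ is constant on the support of an optimal $x$. The constant is $\sum_vx_v\ell(v)=\lambda(G)$.

Now restrict $G$ to the support of an optimal $x$, chosen with support as small as possible. If two vertices lay in no common edge, then $\lambda(G,x)$ would change linearly as weight is moved between them. We could then make one of the two weights zero without loss.
\end{proof}

A \emph{homomorphism} $F\to G$ is a map of vertices that takes every edge onto an edge. One exists exactly when $F$ lies in a blow-up of $G$. Note that vertices in a common edge must have distinct images. We say that $G$ \emph{avoids} $\F$ if no member of $\F$ has a homomorphism to $G$.

\begin{lemma}\label{red}
Let $\F$ be a finite family and let $c\geq 0$. If $G$ avoids $\F$ then $\pi(\F)\ge\lambda(G)$. If $\lambda(G)\le c$ for all reduced $G$ avoiding $\F$, then $\pi(\F)\le c$.
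\end{lemma}
\begin{proof}
The first claim follows by taking blow-ups of $G$. For the second, let $\F^*$ be the finite family of homomorphic images of members of $\F$. For large $t$, each $F(t)$ with $F\in\F^*$ contains a member of $\F$, so $\pi(\F)\le\pi(\F^*)$ by Theorem \ref{bs}. An $\F^*$-free $3$-graph $H$ with $n$ vertices and $m$ edges avoids $\F$. Uniform weights and Lemma \ref{opt} then give $6m/n^3\le\lambda(H)\le c$.
\end{proof}

\section{Tur\'an densities of small families}\label{small}

\subsection{Density $2/9$}
Call a pair $ab$ \emph{thick} if $|N(ab)|\ge2$. A $3$-graph with no thick pair is \emph{linear}. The next bound is well known (compare \cite{S}).

\begin{lemma}\label{lin}
If $G$ is linear then $\lambda(G)\le2/9$.
\end{lemma}
\begin{proof}
We may assume that $G$ is reduced, of order $n$. Each link is a perfect matching of the other vertices, so $n$ is odd. If $n=3$ then $\lambda(G)=2/9$. Otherwise $n\ge5$, and since the links are disjoint we have $n\lambda(G)=\sum_v\ell(v)\le1$.
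\end{proof}

This already gives another computer result of \cite{BT}, first proved by hand by Sanitt and Talbot \cite{ST}: the $3$-graph $H=\{123,124,345,156\}$ has $\pi(H)=2/9$. Indeed, suppose that a covering $G$ has distinct $u,v\in N(ab)$. Take $w\in N(uv)$, say with $w\ne a$, and $y\in N(aw)$. Then $(1,\dots,6)\mapsto(a,b,u,v,w,y)$ is a homomorphism $H\to G$. So covering $3$-graphs that avoid $H$ are linear, and a single edge gives the lower bound.

\subsection{Density $(189+15\sqrt5)/961$}
A set $W$ of vertices is \emph{closed} if no edge has exactly two vertices in $W$. Let $\ell_W(v)$ be the part of $\ell(v)$ that comes from pairs inside $W$.

\begin{lemma}\label{closed}
Let $G$ be reduced and let $W$ be closed, with non-empty complement $Z$ of weight $z$. Suppose that no pair inside $Z$ lies in the links of two of the three vertices $u,v,w\in W$. Then
\[
\lambda(G)\le 2z\qquad\text{and}\qquad 3\lambda(G)\le \ell_W(u)+\ell_W(v)+\ell_W(w)+z^2 .
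\]
\end{lemma}
\begin{proof}
The link of a vertex of $Z$ has no pair inside $W$, so Lemma \ref{opt} gives $\lambda(G)\le1-(1-z)^2\le2z$. Each pair in the link of $u$, $v$ or $w$ lies inside $W$ or inside $Z$. Those inside $Z$ contribute at most $z^2$ to $\ell(u)+\ell(v)+\ell(w)=3\lambda(G)$.
\end{proof}

Avoiding $B$ and $C$ produces a closed set around every thick pair.

\begin{lemma}\label{thick}
Let $G$ be covering and avoid $\{B,C\}$. If $ab$ is thick and $N=N(ab)$, then
\begin{itemize}
\item[(i)] $N$ is closed, and $N(aw)=\{b\}$ and $N(bw)=\{a\}$ for every $w\in N$;
\item[(ii)] for every $w\in N$ the links of $a$, $b$ and $w$ are pairwise disjoint;
\item[(iii)] the induced subgraph $G[N]$ is linear.
\end{itemize}
\end{lemma}
\begin{proof}
(i) Let $uvw$ be an edge with $u,v\in N$. By symmetry we may assume $w\ne a$. If $N(aw)$ contained some $t\ne b$, then for $y\in N(bt)$ the map
\[
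(1,\dots,7)\mapsto(a,b,u,v,t,w,y)
\]
would be a homomorphism $B\to G$. Hence $N(aw)=\{b\}$. In particular $w\in N$ and $w\ne b$, and the same argument now gives $N(bw)=\{a\}$. Thus $N$ is closed. Since $G$ is covering and $|N|\ge2$, every $w\in N$ lies in an edge $uvw$ inside $N$, so (i) follows.

(ii) Take an edge $uvw$ inside $N$. If $pq$ lay in the links of $a$ and $w$, then
\[
(1,\dots,7)\mapsto(a,b,u,v,p,q,w)
\]
would be a homomorphism $C\to G$. The same applies to $b$ and $w$. If $pq$ lay in the links of $a$ and $b$, then $N(pq)$ would be closed by (i). It would therefore contain $w$, which we have just excluded.

(iii) Suppose that $uv\subseteq N$ is thick, and take $w\in N(uv)\subseteq N$. The links of $u$ and $w$ both contain $ab$, contrary to (ii) for the pair $uv$.
\end{proof}

\begin{theorem}\label{root5}
$\pi(\{A,B,C\})=\pi(\{B,C\})=\lambda(G_1)=(189+15\sqrt5)/961$.
\end{theorem}
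\begin{proof}
For $0\le s\le1$ let
\[
f(s)=\tfrac32s(1-s)^2+\tfrac29s^3 .
\]
As $6f'(s)=31s^2-36s+9$, the maximum of $f$ is at $s_0=(18-3\sqrt5)/31$ or at $1$. We have $f(s_0)=(189+15\sqrt5)/961>2/9=f(1)$.

\emph{Upper bound.} Let $G$ be reduced and avoid $\{B,C\}$, and suppose that $\lambda=\lambda(G)>2/9$. Choose a pair $ab$ for which $W=\{a,b\}\cup N(ab)$ has the largest weight, and put $N=N(ab)$.

The conclusions of Lemma \ref{thick} hold for this pair even if $N$ is a single vertex $w$. Indeed, if $aw$ or $bw$ were thick it would give a heavier set than $W$. So would a pair $pq$ in the links of two of $a,b,w$, because the closed set $N(pq)$ would contain all three.

By (i), $W$ is closed. Put $s=x(N)$, $t=x_a+x_b$ and $z=1-s-t$. The choice of $W$ gives
\[
\lambda=2\sum_{uv}x_ux_v\,x(N(uv))\le x(W)=1-z,
\]
so $z<7/9$. Suppose that $z>0$, and fix $w\in N$. By (ii), Lemma \ref{closed} applies to $a,b,w$, and in particular $z>1/9$. By (iii), the link of $w$ inside $N$ is a matching, hence bipartite, so $\ell_N(w)\le s^2/2$. Using (i),
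\begin{align*}
\ell_W(a)+\ell_W(b)+\ell_W(w)&=2st+2x_ax_b+\ell_N(w)\\
&\le2st+\tfrac12t^2+\tfrac12s^2\le\tfrac34(s+t)^2 .
\end{align*}
Therefore $3\lambda\le\frac34(1-z)^2+z^2$. This convex function of $z$ equals $49/81$ at $1/9$ and $52/81$ at $7/9$, whereas $3\lambda>54/81$, a contradiction.

So $z=0$, and $G$ consists of the edges $abw$ with $w\in N$ together with a linear $3$-graph on $N$. By Lemma \ref{lin},
\[
\lambda\le6x_ax_bs+\tfrac29s^3\le f(s).
\]
Lemma \ref{red} now gives $\pi(\{A,B,C\})\le\pi(\{B,C\})\le f(s_0)$.

\emph{Lower bound.} Weights $(1-s_0)/2$ on $1,2$ and $s_0/3$ on $3,4,5$ show that $\lambda(G_1)\ge f(s_0)$. It remains to check that $G_1$ avoids $\{A,B,C\}$. The link of $1$ in $A$ is a $5$-cycle, while all links in $G_1$ are bipartite, so $G_1$ avoids $A$.

The only thick pair of $G_1$ is $12$. Hence a homomorphism from $B$ or $C$ must take $12$ onto $12$, and the edge containing $34$ onto $345$. In $B$, the edge $156$ then forces $5$ and $2$ to have the same image, although $257$ is an edge. In $C$, the images of $1$ and $7$ would have a common pair in their links. But in $G_1$ the links of $1,2$ are disjoint from those of $3,4,5$.
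\end{proof}

\subsection{Density $1/3$}
If the leaves of $F_{1,k}$ have total weight $s$ then it is best to weight them equally, which gives $3(1-s)s^2(1-1/k)$. Hence
\begin{equation}\label{star}
\lambda(F_{1,k})=\tfrac49\left(1-\tfrac1k\right).
\end{equation}

\begin{theorem}\label{third}
$\pi(\{P,Q,R\})=\lambda(F_{1,4})=1/3$.
\end{theorem}
\begin{proof}
\emph{Upper bound.} Suppose that $G$ is reduced, avoids $\{P,Q,R\}$ and has $\lambda=\lambda(G)>1/3$. Then $G$ contains no $K_4$ (send $5,6$ to $3,4$ in $P$) and no $F_{1,5}$ (send $7$ to $1$ in $R$). Moreover
\begin{equation}\label{rule}
N(uv)\subseteq\{a,b\}\quad\text{for all distinct }u,v\in N(ab).
\end{equation}
Indeed, if $w\in N(uv)\setminus\{a,b\}$ then, as $G$ is covering, $(1,\dots,5)\mapsto(a,b,u,v,w)$ extends to a homomorphism $Q\to G$.

By Lemma \ref{lin} there is a thick pair, so by \eqref{rule} $G$ contains $F_{1,3}$. Let $W$ be the vertex set of a largest star in $G$, with centre $c$. It has three or four leaves. Any two leaves $u,v$ lie in $N(cw)$ for a third leaf $w$, so \eqref{rule} and the absence of $K_4$ give $N(uv)=\{c\}$.

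Suppose that $cut$ is an edge with $u$ a leaf and $t\notin W$. For every other leaf $v$ we have $N(tv)\subseteq\{c,u\}$ by \eqref{rule}, and $u\notin N(tv)$ since $N(uv)=\{c\}$. Hence $ctv$ is an edge for all such $v$, and $t$ enlarges the star. This contradiction shows that $W$ is closed, and $G[W]$ is exactly the star.

By \eqref{star}, $W$ is not the whole vertex set. No pair $pq$ outside $W$ lies in the links of two vertices $u,v\in W$, since \eqref{rule} would put the non-empty set $N(uv)\subseteq W$ inside $\{p,q\}$. We apply Lemma \ref{closed} to $c$ and two leaves. If the leaves have total weight $s$, it gives $z>1/6$ and
\[
3\lambda\le s^2+4x_cs+z^2\le\tfrac43(s+x_c)^2+z^2=\tfrac43(1-z)^2+z^2 .
\]
The last expression is convex, and equals $103/108$ at $z=1/6$ and $1$ at $z=1$. This contradicts $\lambda>1/3$.

\emph{Lower bound.} A homomorphism to $F_{1,4}$ sends exactly one vertex of each edge to the centre. In $P$ and $R$ the edges $123,124,134$ force $1$ to go there. Then in $P$ no vertex of $256$ goes to the centre, and in $R$ the vertices $2,\dots,6$ need five distinct leaves. In $Q$, if $1$ or $2$ goes to the centre then no vertex of $345$ does, and otherwise both $3$ and $4$ do. So $F_{1,4}$ avoids $\{P,Q,R\}$, and Lemma \ref{red} completes the proof.
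\end{proof}

\section{The remaining densities}\label{rest}

\subsection{Lagrangians as Tur\'an densities}
The \emph{expansion} of a graph is the $3$-graph obtained by adding a separate new vertex to each edge. Let $H_k$ be the expansion of the complete graph of order $k$, as studied by Mubayi \cite{M}. The following proof is the known symmetrisation argument mentioned in the introduction.

\begin{theorem}[Pikhurko \cite{P}]\label{lag}
Every $3$-graph $G$ with an edge avoids some finite family $\F$ with $\pi(\F)=\lambda(G)$.
\end{theorem}
\begin{proof}
Let $G$ have order $k$. Let $\F$ consist of $H_{k+1}$ and all covering $3$-graphs of order at most $k$ that are not contained in $G$. A homomorphism is injective on any set whose pairs all lie in edges, so $G$ avoids $\F$. On the other hand, $H_{k+1}$ has a homomorphism to every covering $3$-graph of order greater than $k$. Hence every covering $3$-graph that avoids $\F$ is contained in $G$, and Lemma \ref{red} applies.
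\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Theorems \ref{root5}, \ref{third} and \ref{lag} and equation \eqref{star}, it remains to compute $\lambda(G_i)$ for $i=2,5,6,7$.

For $G_2$ and $G_5$, uniform weights give $6/25$ and $7/18$. If an optimal $x$ is positive on all $n$ vertices, then Lemma \ref{opt} gives $n\lambda(G_i)=x^{T}Mx$, where $M$ has zero diagonal and $M_{uv}=|N(uv)|$. In both cases $M$ is a symmetric circulant:
\[
\begin{array}{c|c|c|c}
&\text{first row}&\text{row sum }r&\text{other eigenvalues}\\ \hline
G_2&(0,2,1,1,2)&6&(-3\pm\sqrt5)/2\\
G_5&(0,2,3,4,3,2)&14&-5,\,-1,\,-2
\end{array}
\]
The other eigenvalues are negative, so $x^TMx\le r/n$ and $\lambda(G_i)\le r/n^2$, as required.

Smaller supports cannot be optimal. Deleting a vertex of $G_2$ leaves two edges on four vertices, with Lagrangian $2/9$. In $G_5$, four vertices give at most $\lambda(K_4)=3/8$, and any five induce a copy of $K_5\setminus\{123,234,345\}$. If an optimal weighting had these five as its support, then $\ell(2)=\ell(3)=\ell(4)$ would give $x_2=x_3+x_4$ and $x_4=x_2+x_3$, forcing $x_3=0$.

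For $G_6$ and $G_7$ we use symmetry. If transposing two vertices is an automorphism, then averaging their weights does not decrease $\lambda(G,x)$. So an optimal weighting that minimises $\sum x_v^2$ gives them equal weight.

In $G_6$ we may thus take $x_1=x_2=p$, $x_3=x_4=q$ and $x_5=1-2t$, where $t=p+q$. Then
\[
\lambda(G_6,x)=12pq(2-3t)\le3t^2(2-3t)\le32/81,
\]
with equality at $p=q=2/9$. In $G_7$ we may take $x_1=x_2=(1-s)/2$ and $x_3=x_4=x_5=s/3$. Then $\lambda(G_7,x)=(3s-2s^2-s^3)/2$. The maximum is $(13\sqrt{13}-35)/27$, attained at $s=(\sqrt{13}-2)/3$.
\end{proof}

\subsection{Density $(13\sqrt{13}-35)/27$}
For $G_7$ the family in Theorem \ref{lag} is just $\{K_5,H_6\}$, and its two members can be merged into one. A single $3$-graph with irrational Tur\'an density was first found by Yan and Peng \cite{YP}. The use of products to replace a family by one hypergraph appears in Li and Liu \cite{LL} and Xiao and Yang \cite{XY}. The unique colouring below is a special case of a result of Greenwell and Lov\'asz \cite{GL}.

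Let $\Gamma$ be the graph on $[5]\times[6]$ in which two points are adjacent when they differ in both coordinates. Let $F$ be the expansion of $\Gamma$ together with the ten triples $\{(i,1),(j,2),(k,3)\}$ for $1\le i<j<k\le5$.

\begin{theorem}
$\pi(F)=\lambda(G_7)=(13\sqrt{13}-35)/27$.
\end{theorem}
\begin{proof}
The first coordinate extends to a homomorphism $F\to K_5$. If $G$ is covering and has at least six vertices, label six of them by $[6]$ so that $123$ is an edge. The second coordinate then extends to a homomorphism $F\to G$. Hence every covering $3$-graph that avoids $F$ is contained in $G_7$.

A homomorphism $F\to G_7$ would properly colour $\Gamma$ with five colours. On an independent set of $\Gamma$ one coordinate is constant, so the set has at most six points, with equality only for the sets $\{i\}\times[6]$. Since $\Gamma$ has $30$ points, these five sets must be the colour classes. The ten added triples would then have distinct images, but $G_7$ has only nine edges. So $G_7$ avoids $F$, and Lemma \ref{red} applies.
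\end{proof}

\section{Questions}
Section \ref{small} relies on the vertices of degree one in $B$ and $Q$. In a covering $3$-graph, the edge through such a vertex can always be supplied once its other two vertices have distinct images. By contrast, four of the five $3$-graphs that Baber and Talbot forbid for $G_7$ are themselves covering, and none has a vertex of degree one.

\begin{question}
Can the Tur\'an densities of the particular families listed in \cite{BT} for $G_2$, $G_3$, $G_5$, $G_6$ and $G_7$ be determined by hand?
\end{question}

Theorem \ref{root5} gives an irrational density with two forbidden $3$-graphs of order seven, while the single $3$-graph $F$ is much larger.

\begin{question}
What is the least order of a $3$-graph with irrational Tur\'an density?
\end{question}

\end{document}
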